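\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\def\Zbb{\mathbb{Z}}
\def\Rbb{\mathbb{R}}
\def\Cbb{\mathbb{C}}
\def\Pbb{\mathbb{P}}
\def\Hbb{\mathbb{H}}
\newcommand{\G}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{The adjoint Reidemeister torsion\\ for Dehn fillings longer than $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

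\begin{abstract}
Let $N$ be a closed hyperbolic 3-manifold. The 3d--3d correspondence predicts that the inverses of the adjoint Reidemeister torsions of $N$ add up to zero. We prove this identity, under a non-degeneracy condition, for every non-Haken Dehn filling of a small one-cusped hyperbolic manifold along a slope of length greater than $2\pi$. We also show that it is the first of a sequence of identities whose number grows linearly with the length of the slope.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed oriented 3-manifold and write $\mathcal{X}(N)$ for the set of irreducible $\G$-characters of $\pi_1(N)$. When these characters are infinitesimally rigid, $\mathcal{X}(N)$ is finite and each of its points carries a non-zero number $\tau(N;\rho)$, the \emph{adjoint Reidemeister torsion} \cite{Por}. The 3d--3d correspondence identifies power sums of these numbers with twisted indices of a gauge theory \cite{GKP,BGP}. In genus zero it predicts the following identity (see \cite{Wak}).

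\begin{conjecture}\label{conj}
If $N$ is hyperbolic and the torsion is defined at every point of $\mathcal{X}(N)$, then
\begin{equation}\label{eqn:conj}
\sum_{[\rho]\in\mathcal{X}(N)}\frac{1}{\tau(N;\rho)}=0.
\end{equation}
\end{conjecture}

Wakijo \cite{Wak} verified the conjecture for some families of surgeries on the knots $4_1$ and $5_2$ by computing all their torsions. An analogous identity for manifolds with torus boundary was proposed by Gang, Kim and Yoon \cite{GKY}, who related it to the global residue theorem. It was derived from explicit equations for hyperbolic two-bridge knots \cite{Yoo} and for some once-punctured torus bundles \cite{TY}, and Porti and Yoon \cite{PY} showed that it passes to connected sums. A general approach to Conjecture \ref{conj} meets two difficulties:
\begin{itemize}
\item[(P1)] equations for a character variety acquire spurious solutions at infinity, which enter any residue formula;
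\item[(P2)] the identity fails for some Seifert fibered spaces without essential surfaces, so the absence of essential spheres and tori is not enough.
\end{itemize}

This paper resolves both difficulties for Dehn fillings. Let $M$ be a compact oriented 3-manifold with torus boundary whose interior is hyperbolic of finite volume. It is called \emph{small} if it contains no closed essential surface. Let $\gamma$ be a slope, $\ell(\gamma)$ its length on the maximal cusp, $N$ the Dehn filling along $\gamma$, and $\kappa\subset N$ the core curve. We impose the following non-degeneracy condition.
\begin{itemize}
\item[(C)] Every representation $\rho:\pi_1(N)\to\G$ has $H^1(N;\g_\rho)=0$, and $\rho(\kappa)\neq\pm I$ unless $\rho$ is central.
\end{itemize}
For irreducible $\rho$ the first part says that the torsion is defined. The second part is automatic if $M$ is the exterior of a knot in $S^3$.

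\begin{theorem}\label{thm:main}
Let $M$ be small and let $\ell(\gamma)>2\pi$. If $N$ is non-Haken and satisfies (C), then the identity \eqref{eqn:conj} holds for $N$.
\end{theorem}

\begin{theorem}\label{thm:moments}
Under the same assumptions,
\[
\sum_{[\rho]\in\mathcal{X}(N)}\frac{(\tr\rho(\kappa))^j}{\tau(N;\rho)}=0\qquad\text{for all integers}\quad 0\le j<\frac{\ell(\gamma)}{\pi}-2 .
\]
\end{theorem}

The threshold is that of the Gromov--Thurston $2\pi$-theorem \cite{BH}, which makes $N$ negatively curved. It excludes at most $14$ slopes, whatever $M$ is \cite{CM,Ago}. For most surgery coefficients on a knot, no assumption on length or smallness is needed.

\begin{corollary}\label{cor}
Let $N$ be the $p/q$-surgery on a hyperbolic knot in $S^3$, where $|q|\ge12$ and $p\not\equiv\pm1\pmod q$. If $N$ is non-Haken and satisfies (C), then the identity \eqref{eqn:conj} holds for $N$.
\end{corollary}

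\begin{remark}
Some bound on the length is necessary. The Brieskorn sphere $\Sigma(2,3,7)$ is a surgery on $4_1$ along a slope of length $\sqrt{13}$, and the torsions computed in \cite{Fre} give a non-zero sum. Our method does not settle Conjecture \ref{conj} for hyperbolic fillings of length at most $2\pi$, and nothing is claimed for Haken manifolds.
\end{remark}

We deal with (P1) by using a large overdetermined system of equations. Its solutions at infinity resemble actions on trees at a large scale, so smallness rules out the unwanted ones. The order of the torsion form at infinity is then controlled by the Euler characteristic of a 2-complex immersed in a spine of $M$. A relation between this order and the Euler characteristic of an essential surface was found by B\'enard \cite{Ben}, who bounded the order from above. We need a bound from below, and we deal with (P2) by proving a $2\pi$-inequality for these 2-complexes, which need not be embedded or $\pi_1$-injective.

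Section \ref{sec:2} recalls the torsion and gives a residue theorem for overdetermined systems. Section \ref{sec:3} establishes the $2\pi$-inequality. The equations are constructed in Sections \ref{sec:diagram} and \ref{sec:model}, and the results above are proved in Section \ref{sec:proofs}.

\section{The Reidemeister torsion and residues}\label{sec:2}

We write $G=\G$ and $H=\mathrm{PSL}_2(\Cbb)$, and denote by $\g$ their Lie algebra with Killing form $\langle\cdot,\cdot\rangle$. We put $\Gamma=\pi_1(M)$ and push $\kappa$ to $\partial M$, so that $\gamma$ and $\kappa$ generate $\Gamma_\infty=\pi_1(\partial M)$.

\subsection{The adjoint Reidemeister torsion of a Dehn filling}

Let $C^\ast$ be a finite cochain complex of vector spaces with volume elements, and let $h$ be a basis of its cohomology. Choose tuples $b^i$ in $C^i$ such that $\delta b^i$ is a basis of $\delta C^i$, and put
\[
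\tor(C^\ast,h)=\prod_i\det(\delta b^{i-1},h^i,b^i)^{(-1)^i}.
\]
This is multiplicative in short exact sequences, up to a sign determined by dimensions \cite{Tur}. For a fixed cell complex $X$, the sign-refined adjoint torsion is $\tor(C^\ast(X;\g_\rho),h)$ times a sign determined by the dimensions of the cohomology groups. Such signs do not affect our identities. We write $\doteq$ for equality up to a non-zero factor independent of the representation.

Let $\rho:\Gamma\to G$ be irreducible with $\rho(\gamma)=\mathrm{diag}(u,u^{-1})$, $\rho(\kappa)=\mathrm{diag}(w,w^{-1})$ and $u\ne\pm1$. Put $P=\frac18\mathrm{diag}(1,-1)$. The representation is \emph{$\gamma$-regular} if $c\mapsto\langle c(\gamma),P\rangle$ is an isomorphism $H^1(M;\g_\rho)\to\Cbb$. This map is the differential of $\log u$. In that case $c\mapsto\langle c(\partial M),P\rangle$ is an isomorphism $H^2(M;\g_\rho)\to\Cbb$, and $\tau_\gamma(M;\rho)$ is the torsion with respect to the two pre-images of $1$ \cite{Por,PY}. The next lemma is a form of Porti's surgery formula that allows a parabolic core.

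\begin{lemma}\label{lem:surgery}
Let $M$ be small, let $N$ satisfy (C), and let $[\rho_0]\in\mathcal{X}(N)$. Then $[\rho_0]$ is isolated among the characters of $\Gamma$ with $\tr\rho(\gamma)=2$. For $u\neq1$ close to $1$, the characters near $[\rho_0]$ with $\tr\rho(\gamma)=u+u^{-1}$ are finite in number and $\gamma$-regular. Summing over them,
\[
\lim_{u\to1}\sum\frac{(w-w^{-1})^2}{\tau_\gamma(M;\rho)}\doteq\frac1{\tau(N;\rho_0)} .
\]
\end{lemma}

\begin{proof}
For $\rho$ near $\rho_0$, the matrix $\nu=\rho(\kappa)-\rho(\kappa)^{-1}$ spans the centralizer of $\rho(\kappa)$ in $\g$. Hence $\rho(\gamma)=\exp(t\nu)$ for a holomorphic function $t$ of the character, and $\log u=ts$ with $s=w-w^{-1}$.

The complex $C^\ast(N,M;\g_{\rho_0})$ is $\Ad\rho_0(\kappa)-1:\g\to\g$ in degrees $2$ and $3$. Since $H^\ast(N;\g_{\rho_0})=0$, we obtain isomorphisms
\[
H^1(M;\g_{\rho_0})\to\Cbb\nu,\ c\mapsto c(\gamma),\qquad H^2(M;\g_{\rho_0})\to\Cbb,\ c\mapsto\langle c(\partial M),\nu\rangle .
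\]
The character variety has positive dimension at $[\rho_0]$ by Thurston's bound \cite[Proposition 3.2.1]{CS}. It is therefore a smooth curve there, with coordinate $t$.

Let $\widetilde\tau(t)$ be the torsion of $M$ with respect to $\partial/\partial t$ and the class with $\langle c(\partial M),\nu\rangle=1$. It is holomorphic and non-zero. In the corresponding bases, the torsion of $C^\ast(N,M)$ is $\pm 8s^2/((w^2-1)(w^{-2}-1))=\mp8$ when $\rho_0(\kappa)$ is diagonal. By continuity it has the same value when $\rho_0(\kappa)$ is parabolic. Thus $\widetilde\tau(0)\doteq\tau(N;\rho_0)$.

The function $s^2$ of $t$ vanishes at $0$ to some finite order $k\geq0$. Otherwise all peripheral traces would be constant on a curve, and $M$ would not be small \cite{CS}. The equation $t^2s^2=(\log u)^2$ thus has $k+2$ solutions near $0$. At each of them, a change of bases gives
\[
\tau_\gamma(M;\rho)=8s\,\frac{d(ts)}{dt}\,\widetilde\tau(t)=4s^2\,(k+2+o(1))\,\widetilde\tau(0).
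\]
The limit in the statement is therefore $1/(4\widetilde\tau(0))$.
\end{proof}

\subsection{Residues of a diagram of varieties}

A \emph{diagram} over a finite 2-complex assigns to each cell $\sigma$ a smooth irreducible $H$-variety $X_\sigma$ with a nowhere vanishing invariant top form $\Omega_\sigma$. We denote vertices, edges and faces by $y$, $e$ and $f$. There is an equivariant morphism $X_y\to X_e$ for each end of an edge, and $X_e\to X_f$ for each occurrence of an edge in the boundary of a face. The two compositions at each corner of a face are required to agree. For edges and faces, $X_\sigma$ is given as the complement of a simple normal crossing divisor $D_\sigma$ in a smooth projective $H$-variety $\overline X_\sigma$, and the maps extend to $\overline X_e\to\overline X_f$. We assume that
\begin{equation}\label{eqn:dim}
\sum_\sigma(-1)^{\dim\sigma}\dim X_\sigma=4 .
\end{equation}

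A \emph{solution} is a point of $X^0=\prod_yX_y$ whose two images in each $X_e$ agree. Its \emph{linearization} is the complex
\[
\mathcal{D}=\Big(\g\to\bigoplus_yTX_y\to\bigoplus_eTX_e\to\bigoplus_fTX_f\Big)
\]
in degrees $0$ to $3$, with volume elements given by the forms $\Omega_\sigma$.

A \emph{model} is a smooth $H$-variety $U$, equivariantly birational to $X^0$, such that for each edge the two maps $U\to\overline X_e$ are morphisms and pull back each component of $D_e$ to the same divisor. Let $Z(U)$ be the set of points where, for each edge, the two images agree and the ratio of the two pull-backs of a local equation of each component of $D_e$ is $1$. For an edge or a face $\sigma$, let $\mathcal{L}_\sigma$ be the pull-back of the log canonical bundle $K_{\overline X_\sigma}(D_\sigma)$ through one of its vertices. Then
\[
\psi=\bigotimes_\sigma\Omega_\sigma^{(-1)^{\dim\sigma}}\quad\text{is a rational section of}\quad K_U\otimes\mathcal{L},\qquad\mathcal{L}=\bigotimes_e\mathcal{L}_e^{-1}\otimes\bigotimes_f\mathcal{L}_f .
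\]

\begin{proposition}\label{prop:residue}
Let $U$ be a model on which $H$ acts properly and let $u:U\to\Pbb^1$ be an invariant morphism. Let $O\subset\Pbb^1$ be open, and let $Z$ be an open and closed subset of $Z(U)\cap u^{-1}(O)$ with $Z/H$ proper over $O$. To each invariant meromorphic function $\phi$ with $\phi\psi$ holomorphic near $Z$, one can assign a holomorphic 1-form $\Tr(Z,\phi)$ on $O$ with the following properties.
\begin{enumerate}
\item It is $\mathcal{O}(O)$-linear in $\phi$, additive in $Z$, and compatible with shrinking $O$.
\item Suppose that the fiber of $Z$ over $u_0\in\Cbb^\ast$ consists of free orbits of solutions, near which $U=X^0$. Suppose that at each of them $H^\ast(\mathcal{D})$ is spanned by a class $h$ of degree $1$ with $d\log u(h)=1$. Then at $u_0$
\[
\Tr(Z,\phi)\doteq\sum_{\mathrm{orbits}}\frac{\phi}{\tor(\mathcal{D},h)}\,\frac{du}{u}.
\]
\end{enumerate}
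\end{proposition}

\begin{proof}
Let $\overline X_\sigma^{[k]}$ be the $k$-fold log product \cite[Section 1.1]{KS}. Locally, it is obtained from $\overline X_\sigma^{k}$ by adjoining the ratios of the $k$ pull-backs of a local equation of each component of $D_\sigma$. It is smooth, and the diagonal lifts to a closed subvariety with conormal bundle $\Omega^1(\log D_\sigma)^{\oplus(k-1)}$. By the definition of a model, $U$ maps to $\overline X_e^{[2]}$ for each edge, and hence to $\overline X_f^{[k]}$ for each face with $k$ corners.

Put $n_1=\sum\dim X_e$, $n_2=\sum\dim X_f$ and $r=n_1-n_2$. Let $\mathcal{A}_e$ be the derived pull-back to $U$ of the structure sheaf of the diagonal of $\overline X_e^{[2]}$. The derived tensor product $\mathcal{A}=\bigotimes_e\mathcal{A}_e$ is an algebra supported on $Z(U)$. The fundamental classes of the diagonals give a morphism $\mathcal{A}\to(\bigotimes_e\mathcal{L}_e)[n_1]$.

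In $\overline X_f^{[k]}$, consider the $k$ partial diagonals given by cyclically consecutive factors. They meet cleanly along the small diagonal, with excess conormal bundle $\Omega^1(\log D_f)$. So the lowest cohomology sheaf of the derived tensor product of their structure sheaves is the log canonical bundle of the small diagonal, in degree $-\dim X_f$. A complex receives a canonical map from its lowest cohomology sheaf. After pulling back to $U$, each of the $k$ factors maps to the corresponding $\mathcal{A}_e$. We obtain a morphism $\mathcal{L}_f[\dim X_f]\to\mathcal{A}$, and multiplication over all faces gives
\[
\Big(\bigotimes_f\mathcal{L}_f\Big)[n_2]\longrightarrow\mathcal{A}\longrightarrow\Big(\bigotimes_e\mathcal{L}_e\Big)[n_1].
\]
This defines a class $\xi\in H^r_{Z(U)}(U;\mathcal{L}^{-1})$.

The construction is valid in the equivariant derived category. Hence $\phi\psi\xi$ descends to a class in $H^r_{Z/H}(K_{U/H})$ on the complex orbifold $U/H$, which has dimension $r+1$ by \eqref{eqn:dim}. Represent it by a $\bar\partial$-closed $(r+1,r)$-form supported in a neighborhood of $Z/H$ that is proper over $O$. Its push-forward by $u$ is a $\bar\partial$-closed $(1,0)$-current, that is, a holomorphic 1-form. For degree reasons it does not depend on the representative. We call it $\Tr(Z,\phi)$, and (1) is clear.

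For (2), choose local coordinates near a solution. Then $\mathcal{A}$ is the Koszul complex of the vector $s$ formed by the $n_1$ differences of coordinates along the edges. The differences of a coordinate of $X_f$ around $f$ add up to zero. Expressing them linearly in $s$ gives an $n_2\times n_1$ matrix $\Theta$ with $\Theta s=0$, whose value at the solution is the last differential of $\mathcal{D}$. The product of the face classes is the exterior product of the rows of $\Theta$.

As $H^3(\mathcal{D})=0$, we can complete $\Theta$ to an invertible matrix $\Theta'$, so that $\Theta's=(s'_1,\ldots,s'_r,0,\ldots,0)$. Then $\xi$ is, up to a universal sign, the Grothendieck symbol with numerator $\det\Theta'$ and denominators $s'_1,\ldots,s'_r$. These have independent differentials since $H^2(\mathcal{D})=0$. Complete the image of $\g$ and $h$ to a basis of $TX^0$ by a tuple $b$. The residue of $\psi\xi$, evaluated on $h$, is
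\[
\pm\det(\g,h,b)\,\frac{\det\Theta'}{\det ds'(b)}\doteq\frac1{\tor(\mathcal{D},h)}. \qedhere
\]
\end{proof}

\subsection{Configurations of frames}

For a finite set $V$, let $X(V)=H\backslash H^V$ and $\widetilde X(V)=G\backslash G^V$ be the spaces of tuples $(a_g)_{g\in V}$ modulo left multiplication. The group $H$ acts on both by conjugation, and Haar forms induce an invariant top form $\Omega$. Assigning to $(a_g)$ the curve $\zeta\mapsto(a_g^{-1}\zeta)_g$ embeds $X(V)$ into the space of stable maps
\[
\overline X(V)=\overline M_{0,0}\big((\Pbb^1)^V,(1,\ldots,1)\big).
\]
These stable maps have no automorphisms. By \cite[Theorems 2 and 3]{FP}, $\overline X(V)$ is smooth and projective, and its boundary $D$ has normal crossings. Each node of a curve splits $V$ into two non-empty parts, and distinct nodes give distinct splittings. So $D$ has simple normal crossings, with one component for each splitting. Restriction to a subset of $V$ extends to a morphism. For $V=\{g,h\}$, the matrix $a_g^{-1}a_h$ identifies $\overline X(V)$ with the space $\Pbb(M_2)$ of non-zero $2\times 2$ matrices up to scale, and $D$ with the quadric $\det=0$.

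\begin{lemma}\label{lem:frames}
Let $U$ be a smooth variety with a morphism to $\overline X(V)$ that lifts to a rational map to $\widetilde X(V)$. For each prime divisor $E\subset U$ there is a finite simplicial tree $T$, spanned by a family of vertices indexed by $V$, with the following properties.
\begin{enumerate}
\item The distance $d(g,h)$ in $T$ is $-2$ times the least order along $E$ of an entry of $a_g^{-1}a_h$.
\item As a section of the pull-back of $K_{\overline X(V)}(D)$, the form $\Omega$ has order $-|T|$ along $E$, where $|T|$ is the number of edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the dual tree of the curve at the generic point of $E$. Subdivide each edge according to the multiplicity of $E$ in the pull-back of the corresponding component of $D$. For a splitting $V=V_1\sqcup V_2$ and $g\in V_1$, $h\in V_2$, the morphism
\[
\overline X(V)\to\overline X(V_1)\times\overline X(V_2)\times\overline X(\{g,h\})
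\]
is birational and sends the corresponding component onto the divisor $\det=0$. It is thus an isomorphism at the generic point of that component. It follows that the quadric pulls back to the reduced sum of the components separating $g$ from $h$, which gives (1). The Haar form has a double pole along the quadric, so $\Omega$ has divisor $-2D$, which gives (2).
\end{proof}

\section{A $2\pi$-inequality for systems of trees}\label{sec:3}

\subsection{The Ford spine}

The maximal cusp of $M$ lifts to horoballs with disjoint interiors, whose centers we call \emph{cusps}. Let $\widetilde Y\subset\Hbb^3$ be the set of points with at least two nearest horoballs. Then $Y=\widetilde Y/\Gamma$ is a spine of $M$, dual to the Epstein--Penner decomposition \cite{EP}. A vertex $y$ corresponds to a convex ideal polyhedron $\Delta_y$, an edge to an ideal polygon, and a face to a geodesic between two cusps. The link of $y$ is the dual graph of $\Delta_y$.

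We give each corner of a face the corresponding exterior dihedral angle of $\Delta_y$. Every face then has the angle sum of a Euclidean polygon. Rivin's inequality \cite{Riv} implies the following.
\begin{itemize}
\item[(R)] A closed walk without backtracking in the link of $y$ has total angle at least $2\pi$. Equality holds only if it goes once around an ideal vertex of $\Delta_y$.
\end{itemize}
For a cusp $v$, the cells whose duals have $v$ as a vertex form a plane $\Pi_v$, which projects homeomorphically to the horosphere at $v$. Let $\infty$ be the cusp fixed by $\Gamma_\infty$ and fix a vertex $y_0\in\Pi_\infty$.

\begin{lemma}\label{lem:exhaust}
The complex $\widetilde Y$ is an increasing union of finite contractible subcomplexes.
\end{lemma}

\begin{proof}
We use a line shelling. In Minkowski space, $\Delta_y$ is a facet of the convex hull of the cusp vectors, with equation $\langle\cdot,n_y\rangle=-1$ for a timelike vector $n_y$. The vectors $n_y$ belonging to a face of $\widetilde Y$ are the vertices of a convex polygon. For a generic $o\in\Hbb^3$, the function $y\mapsto-\langle o,n_y\rangle$ is injective and proper. Add the vertices in increasing order, each with the cells in which it is highest.

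The edges descending from $y$ correspond to the faces of $\Delta_y$ visible from $o$. By convexity, $y$ is highest in a face exactly when both edges of that face at $y$ descend. Unless $o\in\Delta_y$, the visible faces form a disc. This disc has no interior vertex, because in the Klein model a ray from $o$ leaves the ball at an ideal vertex. Its dual graph is therefore a tree, so each step after the first attaches a cone along a tree.
\end{proof}

From now on $J$ denotes such a subcomplex. We say that $J$ is \emph{large} if it contains a suitable finite subcomplex depending only on previously fixed data. For a cell $\sigma$ of $\widetilde Y$, put
\[
V_\sigma=\{g\in\Gamma:\sigma\subset gJ\}.
\]
Then $V_{g\sigma}=gV_\sigma$, and $V_\sigma\subset V_{\sigma'}$ whenever $\sigma'\subset\sigma$.

A \emph{side} is a pair $(f,v)$ with $f$ a face of $\Pi_v$; we say that it \emph{faces} $v$. Every face has two sides. Choose elements $g(f,v)\in\Gamma$ equivariantly so that $g(f,v)\infty=v$. The \emph{home points} of a cell $\sigma$ are the elements $g(f,v)$ with $f\supset\sigma$. For large $J$, the set $V_\sigma$ contains the home points of all vertices of $\sigma$.

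\subsection{Systems of trees and their walls}\label{sec:walls}

Put $Q=\{1,\gamma,\kappa,\gamma\kappa\}$.

\begin{definition}
A \emph{system of trees} $T$ assigns to each cell $\sigma$ of $\widetilde Y$ a finite simplicial tree $T_\sigma$ spanned by a family of vertices indexed by $V_\sigma$. The induced pseudo-metrics $d_\sigma$ on $V_\sigma$ are required to be $\Gamma$-invariant and compatible with the inclusions. The system has \emph{translation} $\beta\in\mathrm{Hom}(\Gamma_\infty,\Zbb)$ if
\begin{equation}\label{eqn:translation}
d_{y_0}(p,q)=|\beta(p)-\beta(q)|
\end{equation}
for $p,q\in Q$ and for $(p,q)=(1,\gamma^2),(1,\kappa^2)$. We put $\chi(T)=\sum_{\sigma\subset Y}(-1)^{\dim\sigma}|T_\sigma|$.
\end{definition}

Given finitely many cells and elements of $\Gamma$, we have $d_\sigma(g,h)=d_{y_0}(1,g^{-1}h)$ for all of them once $J$ is large. Indeed, we can transport the pair $g,h$ along a path from $\sigma$ to $gy_0$. We drop the subscript in this situation.

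Let $A$ be the area of the maximal cusp torus and $\|\beta\|$ the Euclidean norm of $\beta$ as a covector on it.

\begin{theorem}\label{thm:2pi}
Let $\varepsilon>0$. If $J$ is large, then every system of trees with translation $\beta\ne0$ satisfies
\[
A\,\|\beta\|\le-(2\pi+\varepsilon)\,\chi(T).
\]
\end{theorem}

We first attach axes to the cusps. The equality \eqref{eqn:translation} extends to any fixed box in the lattice $\Gamma_\infty$ when $J$ is large. To see this, invert $\gamma$ or $\kappa$ if necessary so that $\beta\geq0$ on both. A monotone lattice path then maps to a path without backtracking in the tree. Hence every point of the box lies on the geodesic between its two extreme corners, at the position prescribed by $\beta$.

For $\beta\neq0$, choose positively oriented upper half-space coordinates $(x_1,x_2,x_3)$ in which the horoball at $\infty$ is $x_3\ge1$ and $\beta=\|\beta\|x_2$ on the lattice $\Gamma_\infty$. We obtain a geodesic $\alpha_\infty$ of speed $\|\beta\|$ in $T_\sigma$ with $\alpha_\infty(x_2(p))=p$. Using $\Gamma$, we get such coordinates and an \emph{axis} $\alpha_v$ for each cusp $v$. For large $J$, the point $\alpha_v(r)\in T_\sigma$ is defined whenever $\sigma$ is within a prescribed distance of $\Pi_v$ and $r$ is within a prescribed distance of $x_2(\sigma)$.

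For $\sigma'\subset\sigma$ we have $T_\sigma\subset T_{\sigma'}$. So the pairs $(\sigma,t)$, with $t$ an edge of $T_\sigma$, are the cells of a 2-complex $\widetilde W$ immersed in $\widetilde Y$. Its quotient $W=\widetilde W/\Gamma$, the \emph{wall complex}, is finite and has $\chi(W)=\chi(T)$. If $(\sigma',t)$ is a cell and $\sigma\supset\sigma'$, then
\begin{equation}\label{eqn:lift}
(\sigma,t)\text{ is a cell}\iff t\text{ separates two points of }V_\sigma .
\end{equation}
A \emph{crossing} is a triple $(e,t,v)$ where $e\subset\Pi_v$ and $t$ separates $g(f,v)$ from $g(f',v)$, for the two faces $f,f'$ of $\Pi_v$ at $e$.

\begin{lemma}\label{lem:walls}
Let $J$ be large.
\begin{enumerate}
\item Every component of $W$ has a vertex $(y,t)$ such that $t$ separates two home points of $y$.
\item If $T$ has translation $\beta\ne0$, then no component of $W$ is contractible.
\end{enumerate}
\end{lemma}

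\begin{proof}
Suppose that (1) fails for a component containing $(y,t)$. Some $g\in V_y$ is then separated by $t$ from all home points of $y$. By \eqref{eqn:lift}, every edge of $gJ$ at $y$ lifts, and the same situation holds at its other end. Walking in $gJ$ to a vertex that has $g$ as a home point gives a contradiction.

For (2), suppose first that the component has a crossing $(e,t,v)$. The midpoint of $t$ is then $\alpha_v(r)$ for some $r$, and $e$ is within bounded distance of the line $x_2=r$ in $\Pi_v$. A strip around this line containing $e$ lifts to $\widetilde W$. The lift is invariant under a non-trivial translation, so the component is not simply connected.

Suppose now that it has no crossing. Consider the faces $(f,t)$ such that $t$ separates the two home points of $f$. Going around the ideal polygon dual to an edge, we meet an even number of them. They therefore form a 2-cycle modulo $2$, which is non-zero by (1).
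\end{proof}

For a subcomplex $W'\subset W$, let $\Sigma(W')$ be the closed surface formed by the sides of its faces, where each side is glued to the adjacent one in the cyclic order around each edge. At a free edge, the two sides of one face are glued together. We orient a side by $dx_1\wedge dx_2$ in the coordinates of the cusp it faces. The curvature at a vertex of $\Sigma(W')$ is $2\pi$ minus the total angle. By (R), it is non-positive unless the vertex lies on a free edge.

For a compact surface, $\chi_-$ denotes the sum of $\max(0,-\chi)$ over its components. The next argument is in the spirit of Wise's sectional curvature \cite{Wis}.

\begin{lemma}\label{lem:surface}
Let $J$ be large and $\beta\ne0$. If $W'$ is obtained from $W$ by collapsing faces, then $\chi_-(\Sigma(W'))\le-2\chi(T)$.
\end{lemma}

\begin{proof}
The handle decomposition of $M$ given by $Y$ pulls back to a thickening of $W$. This is a compact orientable 3-manifold whose boundary $S$ has Euler characteristic $2\chi(T)$. A collapse cancels two handles and does not change $S$. Compressing $S$ along curves on the 0-handles gives $\Sigma(W')$ and some spheres, so $\chi_-(\Sigma(W'))\le\chi_-(S)$.

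It remains to show that $S$ has no sphere component. Collapse $W$ to a complex $W''$ without free edges. By Gauss--Bonnet, $\Sigma(W'')$ contains no sphere. A sphere in $S$ therefore meets no 2-handle of $W''$, and the corresponding component of $W''$ is a tree. This contradicts Lemma \ref{lem:walls}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2pi}}

The proof is a local version of Bavard's inequality \cite{Bav}, applied to a quasimorphism of the type introduced by Barge and Ghys \cite{BG}. We choose a large number $L$, then a large number $R$, and finally $J$. Constants $C$ depend only on $M$ and the home points. Constants $C_L$ may also depend on $L$.

\smallskip
\emph{Step 1: a surface with boundary.}
Call a face of $W$ \emph{protected} if it contains an endpoint of the edge of a crossing. There are at most $C\|\beta\|$ such faces. Collapse unprotected faces as long as possible, and let $\Sigma$ be the surface associated to the resulting complex.

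A side of $(f,t)$ facing $v$ orients $t$ towards $g(f,v)$. Two sides that are glued in $\Sigma(W)$ orient $t$ in the same way unless they form a crossing. Indeed, if a face $f''$ of $\widetilde Y$ is missing between them, then both home points lie in $V_{f''}$ and \eqref{eqn:lift} applies. This property survives the collapses, because the sides of a collapsed face and all their neighbors orient $t$ alike.

Cut $\Sigma$ along the crossings to get a surface $F$. It maps to the double cover $\widehat W$ of $W$ in which the edges $t$ are oriented. At an endpoint of a crossing $(e,t,v)$, all faces of $\Pi_v$ are present and protected. So each boundary curve of $F$ runs along a single plane $\Pi_v$.

Call a vertex of $\Sigma$ \emph{flat} if it has zero curvature and lies on no protected face. Call an edge or a side flat if all its vertices are flat. By (R), the sides around a flat vertex lie over one plane $\Pi_v$, and adjacent flat vertices have the same cusp $v$. A non-flat vertex outside the protected faces has curvature at most $-1/C$. Let $F_1$ be the surface obtained from $F$ by deleting the flat sides and cutting along the flat edges. By Gauss--Bonnet and Lemma \ref{lem:surface}, the number $n$ of its edges satisfies
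\begin{equation}\label{eqn:size}
n\le C\big(\|\beta\|-\chi(T)\big).
\end{equation}

\emph{Step 2: a 1-form.}
For an oriented edge $t$ of a tree, let $\delta_t$ be the signed distance from its midpoint. Let $\zeta$ be a point in a cell $(\sigma,t)$ of the $\Gamma$-cover of $\widehat W$. For a cusp $v$ whose horoball is within distance $C_L$ of $\sigma$, define
\[
\epsilon_v(\zeta)=\frac{\delta_t\big(\alpha_v(x_2(\zeta)+R)\big)-\delta_t\big(\alpha_v(x_2(\zeta)-R)\big)}{2R\,\|\beta\|}\in[-1,1].
\]
This function is $1/R$-Lipschitz along paths, since $x_3\le1$ on $\widetilde Y$. Each flat edge, flat side and boundary edge of $F$ has an associated cusp $v$, and we put $\omega=\epsilon_v\,dx_1$ on it.

At a crossing, $t$ lies on the axis and $\epsilon_v=\pm1$. For an oriented edge $e$ of the torus $\Pi_\infty/\Gamma_\infty$, let $\beta_e$ be the value of $\beta(g(f,\infty))$ on its left minus the value on its right. There are $|\beta_e|$ crossings over $e$, and each gives two boundary edges of $F$. The cycle $\sum\beta_ee$ is Poincar\'e dual to $\beta$, so
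\[
\int_{\partial F}\omega=2\sum_e\beta_e\int_edx_1=2A\|\beta\| .
\]

Consider a flat side with associated cusp $v$. If it faces $v$, then $\delta_t\circ\alpha_v$ is either affine or equal to the distance from a point, and hence convex. Thus $\epsilon_v$ is non-decreasing in $x_2$, and the integral of $d\omega$ over the side is non-positive. If it does not face $v$, then no other faces are attached along its edges except those of $\Pi_v$, and the opposite side is flat too. The integrals over these two sides are equal up to sign, so their sum is again non-positive. Stokes' theorem gives
\begin{equation}\label{eqn:lower}
2A\|\beta\|\le\int_{\partial F_1}\omega .
\end{equation}

\emph{Step 3: a local quasimorphism.}
In the coordinates of a cusp $v$, put $\eta_v=\max(0,1-x_3^{-1})\,dx_1$. Its differential is supported in the horoball, where it is the unit 2-form $x_3^{-2}dx_3\wedge dx_1$. For points $\zeta,\zeta'$ of the $\Gamma$-cover of $\widehat W$ joined by a path of length at most $C_L$, put
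\[
b(\zeta,\zeta')=\sum_v\frac{\epsilon_v(\zeta)+\epsilon_v(\zeta')}2\int_{[\zeta,\zeta']}\eta_v,
\]
where $[\zeta,\zeta']$ is the geodesic between their images in $\Hbb^3$. This function is antisymmetric and has the following properties.
\begin{itemize}
\item[(a)] If $\zeta_1,\ldots,\zeta_k$ with $2\le k\le L$ lie on a path of length at most $C_L$, then $\sum_{i\in\Zbb/k}b(\zeta_i,\zeta_{i+1})\le(k-2)\pi+C_L/R$.
\item[(b)] If $\zeta$ and $\zeta'$ are joined by a path $c$ over $\Pi_v$ of length at most $C_L$, then $\big|b(\zeta,\zeta')-\int_c\epsilon_v\,dx_1\big|\le C+C_L/R$.
\end{itemize}
To prove them, we may treat each $\epsilon_v$ as a constant, at a cost of $C_L/R$. Then (a) follows from Stokes' theorem, since the horoballs have disjoint interiors and a geodesic triangle has area less than $\pi$. In (b), only a bounded part of the geodesic near its ends lies outside the horoball at $v$, so the other cusps contribute at most $C$. Moreover $\int\eta_v$ differs from $\int dx_1$ by at most $\int|dx_1|/x_3\le\pi$.

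\smallskip
\emph{Step 4: counting triangles.}
Cap off by a disc each boundary curve of $F_1$ that has at most $L$ edges and is null-homotopic in $Y$, and call the result $F_2$. Each of these curves contributes at most $C_L/R$ to \eqref{eqn:lower}.

The surface $F_1$ is homeomorphic to a subsurface of $\Sigma$. Compress $\Sigma$ along the capped curves, which does not increase $\chi_-$, and cut it along the other curves of $\partial F_1$. Cutting increases $\chi_-$ by at most the number of disc pieces, and each of these has more than $L$ boundary edges. Hence
\begin{equation}\label{eqn:F2}
\chi_-(F_2)\le\chi_-(\Sigma)+2n/L .
\end{equation}

We claim that a component $S$ of $F_2$ with $n_S$ edges satisfies
\begin{equation}\label{eqn:bavard}
\int_{\partial S}\omega\le2\pi\chi_-(S)+n_S\Big(\frac CL+\frac{C_L}R\Big).
\end{equation}
We may assume that $\partial S\neq\emptyset$ and that every boundary curve has at least $L$ edges. The latter holds if $S$ is a disc. Otherwise we pass to a finite cover, under which both sides are multiplicative.

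Remove some edges from $\partial S$ so that it falls into arcs with between $L$ and $2L$ vertices. Choose a maximal $L$-separated set among the vertices at distance at least $L$ from $\partial S$ in the 1-skeleton. Using shortest paths, extend these arcs and points to a spanning forest with one tree for each of them. There are $m\le Cn_S/L$ trees, each of diameter at most $CL$. We take as the root of each tree the chosen point or the first vertex of the arc.

Contracting the trees gives a cell structure on $S$ with $m$ vertices and at most $m$ boundary edges. Each edge determines a path in $\widehat W$ between two roots, and we assign to it the value of $b$ on the endpoints of a lift. The boundary of every face lifts to a closed path. In particular, the edge of a monogon has value $0$. Contract monogons one at a time. If we are left with a single monogon, the sum of $b$ over $\partial S$ is zero. Otherwise every face has $k\ge2$ edges, and Euler's formula gives $\sum(k-2)\le2m-2\chi(S)$. In both cases (a) bounds the sum of $b$ over $\partial S$ by $2\pi\chi_-(S)+2\pi m+n_SC_L/R$. Applying (b) to the boundary edges proves \eqref{eqn:bavard}.

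Combining \eqref{eqn:size}--\eqref{eqn:bavard} with Lemma \ref{lem:surface}, we obtain
\[
2A\|\beta\|\le-4\pi\chi(T)+\big(\|\beta\|-\chi(T)\big)\Big(\frac CL+\frac{C_L}R\Big).
\]
The theorem follows by choosing $L$ and then $R$ large. \qed

\section{Dehn fillings of a small manifold}\label{sec:4}

In this section $M$ is small, $\ell(\gamma)>2\pi$, and $N$ is non-Haken. Since $N$ is negatively curved, $\gamma$ is not a boundary slope \cite[Theorem 2.0.3]{CGLS}. We use two consequences.
\begin{itemize}
\item[(S1)] The trace of $\gamma$ is a proper function on the variety of all $G$-characters of $\Gamma$.
\item[(S2)] An isometric action of $\Gamma$ on an $\Rbb$-tree in which $\gamma$ fixes a point has a global fixed point.
\end{itemize}
The failure of either statement would produce an essential surface that is closed or has boundary slope $\gamma$. For (S1) this is the theorem of Culler and Shalen \cite{CS}. For (S2) it is its extension to $\Rbb$-trees by Morgan and Shalen \cite{MS}. They obtain a non-empty measured lamination, disjoint from $\gamma$ and carried by an incompressible branched surface, and integral weights then give the surface \cite{FO}.

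\subsection{A diagram for the character variety}\label{sec:diagram}

For $p=\gamma,\kappa$, fix an edge path $\lambda_p\subset\Pi_\infty$ from $y_0$ to $py_0$. Add to $Y$ a vertex $\ast$, an edge $e_\ast$ from $\ast$ to $y_0$, and faces $f_p$ attached along $e_\ast\lambda_pe_\ast^{-1}$. For large $J$ we define a diagram over this complex by
\[
X_y=\widetilde X(V_y),\quad X_e=X(V_e),\quad X_f=X(V_f),\quad X_{e_\ast}=X(Q),\quad X_{f_p}=X(Q\cap pQ),
\]
\[
X_\ast=\{(x,x',u,w)\in(\Pbb^1)^2\times(\Cbb^\ast)^2:x\ne x'\},\qquad\Omega_\ast=\frac{dx\wedge dx'}{(x-x')^2}\wedge\frac{du\wedge dw}{uw}.
\]
Here $X(V)$ is identified with $X(gV)$ by reindexing. A point of $X_\ast$ determines a representation $\rho_\ast:\Gamma_\infty\to G$ preserving the lines $x$ and $x'$, in which $\gamma$ and $\kappa$ act on $x$ by $u$ and $w$. We map this point to $(\rho_\ast(q))_{q\in Q}\in X(Q)$. All other maps are restrictions. The sum in \eqref{eqn:dim} is $3\chi(J)-3\chi(Y)+4-9+6=4$.

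We only consider the solutions whose two images agree already in $\widetilde X(V_e)$ and $\widetilde X(Q)$. Since $\widetilde Y$ is simply connected and each $gJ$ is connected, such a solution comes from a single tuple $(a_g)_{g\in\Gamma}$ with $a_1=1$. By $\Gamma$-invariance, $a_g=\rho(g)$ for a representation $\rho$ extending $\rho_\ast$. Conversely, every such representation gives a solution.

\begin{proposition}\label{prop:torsion}
If $\rho$ is $\gamma$-regular, then $H^\ast(\mathcal{D})$ is spanned by a class $h$ of degree $1$ with $d\log u(h)=1$, and $\tor(\mathcal{D},h)\doteq\tau_\gamma(M;\rho)$.
\end{proposition}

\begin{proof}
Using $\dot a_ga_g^{-1}$, we identify $TX(V)$ with $\g^V/\g$. Let $\mathcal{D}'\subset\mathcal{D}$ be the subcomplex formed by the four added cells, and put $\mathcal{D}''=\mathcal{D}/\mathcal{D}'$.

In positive degrees, $\mathcal{D}''$ consists of the equivariant functions $c(\sigma,g)\in\g$, defined for $\sigma\subset gJ$, modulo those independent of $g$. Setting $g=1$ gives an exact sequence, compatible with volume elements,
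\[
0\to C^{\ast-1}(Y;\g_\rho)\to\widetilde C^{\ast-1}(J;\Zbb)\otimes\g\to\mathcal{D}''\to0,
\]
where $\widetilde C$ is the augmented cochain complex. The middle term is acyclic and independent of $\rho$. Hence $H^i(\mathcal{D}'')\cong H^i(M;\g_\rho)$, and $\tor(\mathcal{D}'')\doteq\tau_\gamma(M;\rho)$ in the corresponding bases. In degree $1$ this is, up to sign, the usual identification of deformations with cohomology classes.

The complex $\mathcal{D}'$ is $TX_\ast\to\g^Q/\g\to\g^2$. If we normalize $c\in\g^Q$ by $c(1)=0$, the second map has the components
\[
c(\gamma\kappa)-c(\gamma)-\Ad\rho(\gamma)c(\kappa),\qquad c(\gamma\kappa)-c(\kappa)-\Ad\rho(\kappa)c(\gamma)
\]
up to a common sign. Cancelling $c(\gamma\kappa)$ against one of them leaves
\[
TX_\ast\to C^1(\partial M;\g_\rho)\to C^2(\partial M;\g_\rho).
\]
On the two root spaces this is the Koszul complex of $(u^{\pm2}-1,w^{\pm2}-1)$, which is acyclic with constant torsion. On the diagonal part, the first map is the identity in the coordinates $\log u,\log w$, and the second map is zero. So the only cohomology of $\mathcal{D}'$ is $H^3(\mathcal{D}')\cong\Cbb$, detected by pairing the difference of the two components with $P$. In this basis its torsion is constant.

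It remains to compute the connecting map $H^2(\mathcal{D}'')\to H^3(\mathcal{D}')$. Let $c(e,g)$ represent a class, so that $\delta c(\cdot,g)$ is the restriction to $gJ$ of the corresponding cocycle $\theta\in C^2(Y;\g_\rho)$. The component of its image at $f_p$ is $c(\lambda_p,\gamma\kappa)-c(\lambda_p,p)$. By equivariance, the difference of the two components pairs with $P$ to give
\[
\big\langle c(\lambda_\gamma+\gamma\lambda_\kappa-\kappa\lambda_\gamma-\lambda_\kappa,\ \gamma\kappa),P\big\rangle=\pm\langle\theta(\partial M),P\rangle,
\]
with a fixed sign. Thus the connecting map matches the two bases, and the proposition follows from multiplicativity.
\end{proof}

\subsection{A proper model}\label{sec:model}

Fix a finite symmetric generating set $B\supset Q$ of $\Gamma$ that contains $g^{-1}g'$ whenever $g$ and $g'$ are home points of a common vertex. Write $a(g)=a_1^{-1}a_g$ for the matrices given by the factor $X_{y_0}$. By equivariant resolution, there is a smooth projective $H$-equivariant compactification $\overline U$ of $X^0$ with the following properties.
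\begin{itemize}
\item The maps to $\overline X(V_y)$ and $(\Pbb^1)^4\supset X_\ast$, both maps to each $\overline X_e$, and the map $\Phi=[a(g)]_{g\in B}$ to $\Pbb(M_2^B)$ extend to $\overline U$.
\item For each edge and each pair of its indices $g,h$, let $a$ and $a'$ be the values of $a_g^{-1}a_h$ from its two ends. Then $[a:a']$ extends to a morphism to $\Pbb(M_2^2)$.
\item For each component of each $D_e$, the ideals of its two pull-backs generate an invertible ideal.
\end{itemize}
The open set $U'$ where these pull-backs agree is a model. By the last property, the ratios defining $Z(U')$ are locally morphisms to $\Pbb^1$, so $Z(U')$ is closed in $\overline U$. On $Z(U')$ we have $a'=ca$ in the homogeneous coordinates $[a:a']$, and comparing the equations of the quadric gives $c^2=1$. Let $\overline Z$ be the open and closed subset of $Z(U')$ where all these signs are $+1$. It is compact.

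We define two invariant open subsets of $U'$.
\begin{itemize}
\item $U_1$ consists of the points whose images in all $\overline X(V_y)$ are interior, with $u,w\in\Cbb^\ast$, and such that $x$ is not a common eigenline of the matrices $a(g)$, $g\in B$.
\item $U_2$ consists of the points with $u\ne\pm1$ and $x\ne x'$ such that $\Phi$, written in a basis adapted to $(x,x')$, has a non-zero lower left entry and a non-zero entry that is not lower left.
\end{itemize}

Let $E$ be a prime divisor containing a point $z\in\overline Z\cap U_2$. By Lemma \ref{lem:frames}, it determines a system of trees $T^E$. Write $[g]\in\Pbb(M_2)$ for the value of $a(g)$ at $z$. If $g$ and $h$ lie in a fixed finite set and $J$ is large, then $a_h^{-1}a_{hg}$ also has the value $[g]$ at $z$. Lemma \ref{lem:frames} then shows that
\begin{equation}\label{eqn:cancel}
d(1,hg)<d(1,h)+d(1,g)\quad\Longrightarrow\quad[h]\,[g]=0 .
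\end{equation}
The matrices $[\gamma]$ and $[\kappa]$ are diagonal, so their squares are non-zero. Together with the edge $e_\ast$, this shows that $T^E$ has translation $\beta$ given by
\[
\beta(\gamma)=2\ord_Eu,\qquad\beta(\kappa)=2\ord_Ew .
\]
Note that $U_2\setminus X^0$ is a union of prime divisors, for each of which some tree $T_y$ is not a point. We call them \emph{boundary divisors}.

\begin{lemma}\label{lem:tight}
If $J$ is large, then every boundary divisor meeting $\overline Z\cap U_2$ has $\beta(\gamma)\ne0$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for an exhausting sequence of complexes $J$. For each of them, the number $D=\max_{g\in B}d(1,g)$ is positive by Lemma \ref{lem:walls}(1). A subsequence of the functions $d/D$ converges to an invariant pseudo-metric on $\Gamma$ satisfying the four-point condition. It comes from the orbit of a point $o$ under an action on an $\Rbb$-tree, and $\gamma o=o$. By (S2) there is a global fixed point $o'$. Whenever $d(o,go)=1$, the first half of the segment $[o,go]$ lies in $[o,o']$. Hence, far enough along the subsequence, all $g,g'\in B\cup\gamma B$ with $d(1,g)=d(1,g')=D$ satisfy $d(g,g')<2D$.

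Fix such a counterexample $E$ and a point $z\in E\cap\overline Z\cap U_2$. For the elements $g$ just considered, $[g]$ has rank one and $[g^{-1}]$ is its adjugate. By \eqref{eqn:cancel}, all these matrices have the same image, a line $x''$.

Suppose that the component of $\Phi(z)$ indexed by $g\in B$ is non-zero. Then it represents $[g]$, and $d(1,g)=D$. We also have $d(1,g^{-1})=d(1,\gamma g)=D$. So both the image and the kernel of $[g]$ are $x''$. The product $[\gamma][g]$ is either zero or equal to $[\gamma g]$, so $[\gamma]$ maps $x''$ into itself. As $u\ne\pm1$, the line $x''$ is $x$ or $x'$. The components of $\Phi(z)$ are therefore all strictly upper triangular or all strictly lower triangular. This contradicts $z\in U_2$.
\end{proof}

We remove from $U_2$ the boundary divisors that miss $\overline Z\cap U_2$, and put
\[
U=U_1\cup U_2,\qquad Z=\overline Z\cap U .
\]

\begin{proposition}\label{prop:model}
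Let $J$ be large. The group $H$ acts properly on $U$, and $Z/H$ is compact. The section $\psi$ is regular over $u\in\Cbb^\ast$, and along each boundary divisor $E$ of $U$ we have
\[
\ord_E\psi\ge-1-\chi(T^E).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tight}, the part of $U_2$ over $\Cbb^\ast$ lies in $X^0$, and hence in $U_1$. On $U_1$, the matrices $\rho_\ast(\gamma)$ and $\rho_\ast(\kappa)$ have no poles, so $x\ne x'$ when $u\ne\pm1$. Thus $U$ agrees with $U_1$ over $\Cbb^\ast$ and with $U_2$ over $\Pbb^1\setminus\{\pm1\}$. We treat these two parts separately.

Consider the action of $H$ on $G^B\times\Pbb^1$, linearized by $\mathcal{O}(2)$. A point is semistable exactly when the line is not a common eigenline, and it is then stable. So $H$ acts properly on this locus, with quotient projective over the affine quotient of $G^B$. It follows that $H$ acts properly on $U_1$. The set $\overline Z\cap U_1$ is proper over the set of pairs $(\rho,x)$ where $x$ is preserved by $\Gamma_\infty$ but not by $\Gamma$. Its quotient is therefore proper over the character variety, and hence over $\Cbb^\ast$ by (S1).

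On $U_2$, we normalize $(x,x')$, which leaves the action of the diagonal torus. It acts on the entries of $\Phi$ with weight $-1$ in the lower left position and with weights $0$ and $1$ elsewhere. The condition defining $U_2$ is stability for these weights shifted by $1/2$, and there are no strictly semistable points. So $H$ acts properly on $U_2$. Since $\overline Z$ is compact, $(\overline Z\cap U_2)/H$ is proper over $\Pbb^1\setminus\{\pm1\}$.

We turn to $\psi$. The set $U_1$ has a birational morphism to $\mathcal{C}\times\prod_{y\ne\ast}X_y$, where $\mathcal{C}$ parametrizes a line together with a commuting pair in $G$ preserving it. Locally $\mathcal{C}$ is the product of the $x$-line and the hypersurface
\[
c_1(w-w^{-1})=c_2(u-u^{-1}),
\]
where $c_1$ and $c_2$ are the off-diagonal entries. Up to sign $c_1=(u-u^{-1})/(x'-x)$, so $\Omega_\ast$ is a unit times the Poincar\'e residue of this hypersurface. Its singularities are ordinary double points, which are canonical. Hence $\psi$ is regular on $U_1$.

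Finally, let $E$ be a boundary divisor. The form $\Omega_\ast$ is logarithmic where $x\neq x'$, and logarithmic forms pull back to forms with at most a simple pole along $E$. Lemma \ref{lem:frames} shows that $\ord_E\psi\ge-1-\chi(T^E)$ up to the contributions of $e_\ast$, $f_\gamma$ and $f_\kappa$. These are $|\beta(\gamma)|+|\beta(\kappa)|$, $-|\beta(\kappa)|$ and $-|\beta(\gamma)|$, and they cancel.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:moments}}\label{sec:proofs}

Choose $\varepsilon>0$ such that $|k|(2\pi+\varepsilon)<2\ell(\gamma)$ for all integers $k$ with $|k|<\ell(\gamma)/\pi$. Take $J$ large enough for Theorem \ref{thm:2pi} and for the results of this section.

\begin{lemma}\label{lem:vanish}
Over $\Cbb^\ast$ we have $\Tr(Z,w^k)=0$ for all integers $k$ with $|k|<\ell(\gamma)/\pi$.
\end{lemma}

\begin{proof}
Let $\vartheta\in\Rbb$ be such that the vector $k\kappa-\vartheta\gamma$ is orthogonal to $\gamma$ on the cusp torus. Its length is $|k|A/\ell(\gamma)$. For a boundary divisor $E$ of $U$, Theorem \ref{thm:2pi} gives
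\[
|k\ord_Ew-\vartheta\ord_Eu|=\tfrac12|\beta(k\kappa-\vartheta\gamma)|\le\frac{|k|\,A\|\beta\|}{2\ell(\gamma)}<-\chi(T^E).
\]
By Proposition \ref{prop:model}, it follows that $\ord_E(w^k\psi)>\vartheta\ord_Eu-1$.

Put $i=\lfloor\vartheta\rfloor$. Since orders are integers, $u^{-i}w^k\psi$ is regular over $\Pbb^1\setminus\{\infty\}$ and $u^{-i-1}w^k\psi$ is regular over $\Pbb^1\setminus\{0\}$. By Proposition \ref{prop:residue}, the 1-form $u^{-i}\Tr(Z,w^k)$ is holomorphic on $\Cbb$ and has at most a simple pole at $\infty$. Hence it is zero.
\end{proof}

Let $0\le j<\ell(\gamma)/\pi-2$ and put
\[
\phi=(w+w^{-1})^j(w-w^{-1})^2 .
\]
Lemma \ref{lem:vanish} gives $\Tr(Z,\phi)=0$. We evaluate this form at $u=1$.

A point of $Z$ over $u=1$ determines a representation $\rho$ and a line $x$ preserved by $\Gamma_\infty$ but not by $\Gamma$. Either $\rho(\gamma)$ is a non-trivial unipotent matrix, or $\rho(\gamma)=I$. In the second case $\rho$ is a non-central representation of $\pi_1(N)$, so $\rho(\kappa)\ne\pm I$ by (C). It is not abelian, because it would then preserve $x$. It is not reducible and non-abelian either, because its diagonal part would then have non-zero first cohomology. Thus $[\rho]\in\mathcal{X}(N)$.

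By Lemma \ref{lem:surgery}, each point of $\mathcal{X}(N)$ determines an open and closed subset of the fiber. By properness, over a small disc around $1$ we have a decomposition into open and closed subsets
\[
Z=Z_{\mathrm{unip}}\sqcup\bigsqcup_{[\rho_0]\in\mathcal{X}(N)}Z_{\rho_0},
\]
where $\rho(\gamma)\ne\pm I$ on $Z_{\mathrm{unip}}$.

The function $(w-w^{-1})/(u-u^{-1})$ is the ratio of the proportional matrices $\rho_\ast(\kappa)-\rho_\ast(\kappa)^{-1}$ and $\rho_\ast(\gamma)-\rho_\ast(\gamma)^{-1}$. It is therefore holomorphic near $Z_{\mathrm{unip}}$. Hence $\Tr(Z_{\mathrm{unip}},\phi)$ is divisible by $(u-u^{-1})^2$ and vanishes at $u=1$.

For $u\ne1$ close to $1$, the orbits in the fiber of $Z_{\rho_0}$ are free and correspond to the characters in Lemma \ref{lem:surgery}. Propositions \ref{prop:residue} and \ref{prop:torsion} give
\[
\Tr(Z_{\rho_0},\phi)\doteq\sum\frac{(\tr\rho(\kappa))^j\,(w-w^{-1})^2}{\tau_\gamma(M;\rho)}\,\frac{du}u .
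\]
The constant factors here and in Lemma \ref{lem:surgery} do not depend on $\rho_0$. Letting $u\to1$ and summing, we conclude that
\[
\sum_{[\rho_0]\in\mathcal{X}(N)}\frac{(\tr\rho_0(\kappa))^j}{\tau(N;\rho_0)}=0 .
\]
This is Theorem \ref{thm:moments}, and the case $j=0$ is Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The meridian has length at most $6$ \cite{Ago,Lac}, and $A\ge3.35$ \cite{CM}. Hence $\ell(\gamma)\ge|q|A/6>2\pi$.

Suppose that the knot exterior contains a closed essential surface. It compresses both in $S^3$ and in $N$, and these two fillings are at distance $|q|>1$. By \cite[Theorem 1]{Wu}, an annulus joins the surface to a slope on the boundary torus. By \cite[Theorem 2.4.3]{CGLS}, that slope is at distance at most $1$ from both $1/0$ and $p/q$. This forces $p\equiv\pm1\pmod q$. So the exterior is small, and Theorem \ref{thm:main} applies.
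\end{proof}

\end{document}
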